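# HITTING TIMES FOR INDEPENDENT RANDOM WALKS BY EXCHANGE OF CLUSTERS

Claude

*Autonomous unpublished manuscript*

Independent random walks with drift on $\mathbb Z^d$ are stopped at the first time $\tau$ at which they form a given increasing local pattern. At small density, Asselah and Ferrari used loss networks to obtain sharp asymptotics for the tail of $\tau$, and the convergence of the law conditioned on $\{\tau>t\}$. We derive these results from one elementary inequality, proved by exchanging trajectories between two independent copies of the system. The argument keeps their exponential rate, covers nonproduct initial laws and works at every density. The $L^2$ convergence, which they state for $d\ge3$, is proved for $d\ge4$ and shown to be false for $d=3$. The tail asymptotics and the existence of the limit law hold in all dimensions.

**1. Introduction.** Place particles on $\mathbb Z^d$ according to $\nu=\nu_\rho$, the product of Poisson laws of mean $\rho>0$. Let them move as independent rate-one random walks whose kernel $p$ has nonzero drift. The occupation numbers $\eta_t(i)$ form a stationary Markov process. Its dual is the same system with kernel $p^*(i,j)=p(j,i)$, and a star always refers to the dual. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\nu)$.

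Fix a finite set $\Lambda\ni0$ and an increasing event $\mathcal A$ which depends only on the sites of $\Lambda$ and does not contain the empty configuration. The basic example is $\mathcal A=\{\eta(0)>L\}$, with $\Lambda=\{0\}$ and $L\ge0$ an integer. Let $\tau$ be the hitting time of $\mathcal A$, and let $T_t(\mu)$ be the law of $\eta_t$ given $\{\tau>t\}$ when $\eta_0$ has law $\mu$. Set

$$Z(t)=P_\nu(\tau>t),\qquad \lambda=-\lim_{t\to\infty}\frac{\log Z(t)}t,\qquad u_t^*=\frac{dT_t(\nu)}{d\nu},\qquad u_t=\frac{dT^*_t(\nu)}{d\nu}.$$

Quasi-stationary measures for such systems were constructed by Asselah and Castell [2], and Asselah [1] studied the uniqueness of the principal Dirichlet eigenfunction. The convergence of $T_t(\nu)$ and of $e^{\lambda t}Z(t)$, with rates, is due to Asselah and Ferrari [3]. Following [6], they realize the conditioned laws as equilibria of birth and death processes of trajectories. They then bound clans of ancestors and estimate the discrepancies between these equilibria site by site. Gibbs initial laws require a second construction and a Lyapunov argument. We know of no other proof. Our purpose is to give one that needs no auxiliary dynamics and no coupling of the conditioned laws.

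To describe the rate, let $P_i$ be the law of one walk $\gamma$ started at $i$. Let $H$ and $\sigma$ be the infimum and the supremum of $\{s\ge0:\gamma_s\in\Lambda\}$, and put

$$h(i)=P_i(H<\infty),\qquad \kappa(\beta)=2\rho\sum_{j\in\Lambda}E_j[\sigma e^{\beta\sigma}].$$

Throughout the paper, $\beta>0$ is any number such that

$$\kappa(\beta)<\kappa(0)+e^{-\kappa(0)},\tag{1.1}$$

and

$$\varepsilon_t=\big(\kappa(\beta)+\kappa(\beta)^2\big)e^{-\beta t}.$$

Since $\sigma$ has an exponential moment (Lemma A.1), condition (1.1) holds for all small $\beta$, whatever the density.

PROPOSITION 1.1. *In any dimension, there is $c\in(0,1]$ such that*

$$\big|e^{\lambda t}P_\nu(\tau>t)-c\big|\le\varepsilon_t\qquad\text{for all }t\ge0.\tag{1.2}$$

*Moreover, $1/c=\lim_t\int u_tu_t^*\,d\nu$. When $d\ge4$, this limit is $\int uu^*\,d\nu$, with $u,u^*$ as in the next proposition.*

PROPOSITION 1.2. *In any dimension, the finite-dimensional marginals of $T_t(\nu)$ converge to those of a probability measure $\mu_\rho$, the Yaglom limit. When $d\ge4$, $\mu_\rho$ has a density $u^*$ with respect to $\nu$, and*

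$$u_t^*\longrightarrow u^*\quad\text{in }L^2(\nu).\tag{1.3}$$

*The dual statements hold as well, with limit density $u$.*

We turn to other initial laws. For $C\ge0$, let $\mathcal D_C$ be the cone of nonnegative $g\in L^2(\nu)$ such that, for every site $i$ and $\nu$-almost every $\eta$,

$$0\le g(\eta)-g(\eta+\delta_i)\le C\,h(i)\,g(\eta).\tag{1.4}$$

The cone $\mathcal D_C^*$ is defined with $h^*$ in place of $h$.

PROPOSITION 1.3. *Let $d\mu=f\,d\nu$ be a probability measure with $f\in\mathcal D_K^*$ for some $K\ge1$. Then the finite-dimensional marginals of $T_t(\mu)$ converge to those of $\mu_\rho$. When $d\ge4$, $dT_t(\mu)/d\nu\to u^*$ in $L^2(\nu)$, and there is $M<\infty$ such that, for all $C\ge0$, $g\in\mathcal D_C$ and $t\ge0$,*

$$\Big|E_\mu[g(\eta_t)\mid\tau>t]-\int g\,d\mu_\rho\Big|\le MCe^{-\beta t}\|g\|.\tag{1.5}$$

*When $d\le3$, (1.5) holds for local $g\in\mathcal D_C$, with $M$ depending also on $C$.*

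The restriction on the dimension in (1.3) cannot be removed.

PROPOSITION 1.4. *Let $d\le3$ and $\mathcal A=\{\eta(0)>L\}$. For every $L\ge0$ and $\rho>0$, we have $\|u_t^*\|\to\infty$, and $\mu_\rho$ has no density in $L^2(\nu)$.*

REMARK 1.5. The hypotheses of Propositions 1.1, 1.2 and 1.4 of [3] imply ours. There $\Lambda=\{0\}$, and the rate $\beta$ is obtained under a density threshold which gives

$$\rho\,E_0[e^{\beta\sigma}(1+\sigma+\sigma^2)]<1.$$

As $1+\sigma+\sigma^2\ge3\sigma$, this forces $\kappa(\beta)<2/3$. As $x+e^{-x}\ge1$, condition (1.1) then holds with the same $\beta$, and $\varepsilon_t\le\frac{10}9e^{-\beta t}$.

The Gibbs densities $f$ of [3] are decreasing. Their ratio to the density of a product Poisson law with means $\alpha_i\ge\rho(1-C_\alpha h^*(i))$ is increasing. Hence $f(\eta+\delta_i)\ge(\alpha_i/\rho)f(\eta)$, so that $f\in\mathcal D^*_{1\vee C_\alpha}$. Finally, the test functions in (1.12) of [3] belong to $\mathcal D_{C_g}$.

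REMARK 1.6. The three propositions of [3] are stated for $d\ge3$. They rely on the assertion, in Remark 1.5 there, that $\sum_ih^*(i)^2<\infty$ in these dimensions. In fact this series diverges for $d=3$ (Lemma A.2), and Proposition 1.4 shows that the $L^2$ limits $u,u^*$ then do not exist. For $L=0$ this can also be read from formula (1.18) of [3]. Thus we recover the three propositions as stated for $d\ge4$. For $d=3$ we disprove the $L^2$ convergence, and we prove the two rate estimates in the forms (1.2) and (1.5), which do not involve $u$ or $u^*$.

Propositions 1.1–1.3 all follow from Lemma 3.1, a bound on cross ratios of the killed semigroup in the spirit of Birkhoff [5]. Exchanging a cluster between two independent samples is the method of van den Berg [9]; see also [10]. Comparison with a Poisson Boolean model is familiar from disagreement percolation for point processes [4, 7]. The cones (1.4) and their invariance come from [1–3], and the description of a trajectory by the time interval spanned by its visits to $\Lambda$ comes from [3]. What makes the method sufficient here is that exchanging one cluster costs only the *product* of its influences at times $0$ and $t$. The sum of these products is an increasing function of the trajectories, so the Harris–FKG inequality removes the conditioning.

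Section 2 collects notation and simple properties of the cones. Section 3 contains the exchange argument, and Section 4 deduces Propositions 1.1–1.3. An estimate on the unconditioned Poisson process is deferred to Section 5. The Appendix contains two facts about a single walk and the proof of Proposition 1.4.

**2. Notation and assumptions.**

2.1. *The trajectories.* The kernel $p$ is translation invariant, irreducible and of finite range, with $p(0,0)=0$ and $v:=\sum_i i\,p(0,i)\ne0$. We extend $P_i$ to right-continuous paths indexed by $\mathbb R$, by running an independent $p^*$-walk backward from time $0$. Since $p$ is doubly stochastic, the measure $P_\rho=\rho\sum_iP_i$ is invariant under time shifts, and time reversal turns it into $P_\rho^*$.

The stationary system is realized as $\eta_t(i)=\#\{\gamma\in\Gamma:\gamma_t=i\}$, where $\Gamma$ is a Poisson process of intensity $P_\rho$. The killed semigroup $\bar S_tg(\eta)=E_\eta[g(\eta_t);\tau>t]$ satisfies

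$$\langle f,\bar S_tg\rangle=\mathbb E[f(\eta_0)g(\eta_t);\tau>t]=\langle\bar S_t^*f,g\rangle .$$

In particular it is a contraction of $L^2(\nu)$, and $T_t(f\,d\nu)$ has density $\bar S_t^*f/\langle f,\bar S_t1\rangle$.

We use three textbook facts about a Poisson process $\Pi$ with $\sigma$-finite intensity $m$ (see [8], Chapters 20, 4 and 18).

- *Harris–FKG inequality.* If $W\ge0$ is bounded and decreasing in $\Pi$, and $X\ge0$ is increasing, then $\mathbb E[WX]\le\mathbb E[W]\,\mathbb E[X]$.
- *Mecke formula.* For $\Psi\ge0$, the sum of $\Psi(x_1,\dots,x_n,\Pi-\sum_k\delta_{x_k})$ over $n$-tuples of distinct points of $\Pi$ has mean $\int\mathbb E\Psi(x_1,\dots,x_n,\Pi)\,dm^{\otimes n}$.
- *Poincaré inequality.* If $F(\Pi)\in L^2$, then $\operatorname{Var}F(\Pi)\le\int\mathbb E[(F(\Pi+\delta_x)-F(\Pi))^2]\,dm(x)$.

2.2. *The cones.* For finite $B\subset\mathbb Z^d$, let $g_B$ be the conditional expectation of $g$ under $\nu$ given $(\eta(i))_{i\in B}$. Then $g_B\to g$ in $L^2(\nu)$ as $B\uparrow\mathbb Z^d$.

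LEMMA 2.1. *Let $g\in\mathcal D_C$. The following statements, and their duals, hold.*

(a) *$g_B\in\mathcal D_C$ and $g_B\le e^{\rho|B|}\int g\,d\nu$.*

(b) *$\|g-g_B\|^2\le\rho C^2\|g\|^2\sum_{i\notin B}h(i)^2$.*

(c) *If $C\ge1$, then $\bar S_tg\in\mathcal D_C$.*

PROOF. (a) Integrate (1.4) over the sites outside $B$. The function $g_B$ is largest when $B$ is empty of particles, an event of probability $e^{-\rho|B|}$.

(b) Apply the Poincaré inequality to the particles outside $B$, and use (1.4).

(c) Add to the system an independent walk $\gamma$ started at $i$. This can only decrease $g(\eta_t)\mathbf 1\{\tau>t\}$. If $H>t$ for the new walk, the event $\{\tau>t\}$ is unaffected. Thus

$$\bar S_tg(\eta)\ge\bar S_tg(\eta+\delta_i)\ge\bar S_tg(\eta)\,E_i[1-Ch(\gamma_t);H>t].$$

The last factor equals $1-P_i(H\le t)-CP_i(t<H<\infty)$, which is at least $1-Ch(i)$. $\square$

The number of paths visiting $\Lambda$ during $[0,t]$ is Poisson with mean at most $\rho|\Lambda|(1+t)$, so $Z(t)>0$. Apply the Harris–FKG inequality to $f_B(\eta_0)$ and $\mathbf 1\{\tau\le t\}$, and let $B\uparrow\mathbb Z^d$. This gives

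$$\langle f,\bar S_t1\rangle\ge Z(t)\int f\,d\nu\qquad\text{for }f\in\mathcal D_K^*.\tag{2.1}$$

The choice $f=\bar S_s^*1$ yields $Z(s+t)\ge Z(s)Z(t)$. By subadditivity, $\lambda$ exists and is finite, and $e^{\lambda t}Z(t)\le1$.

**3. The two-colour representation.**

LEMMA 3.1. *For $f_1,f_2\in\mathcal D_K^*$, $g_1,g_2\in\mathcal D_C$ and $t\ge0$,*

$$\langle f_1,\bar S_tg_2\rangle\langle f_2,\bar S_tg_1\rangle\ \ge\ (1-KC\varepsilon_t)\,\langle f_1,\bar S_tg_1\rangle\langle f_2,\bar S_tg_2\rangle.\tag{3.1}$$

Let $\Pi$ be a Poisson process of intensity $2P_\rho$, and give each path the colour 1 or 2 by an independent fair coin. The two colours form independent copies $\eta^1,\eta^2$ of the stationary system.

Fix $t$. Join two paths of $\Pi$, whatever their colours, if they are both in $\Lambda$ at some common time of $[0,t]$. The connected components are called *clusters*. They are finite, and a path that avoids $\Lambda$ during $[0,t]$ is a cluster by itself. For a cluster $Q$, put

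$$\varphi_Q=\sum_{\gamma\in Q}h^*(\gamma_0),\qquad\psi_Q=\sum_{\gamma\in Q}h(\gamma_t),\qquad\text{and let}\quad X=\sum_Q\varphi_Q\psi_Q .$$

Adding a path can only create, enlarge or merge clusters, so $X$ is increasing in $\Pi$. The following bound is proved in Section 5.

LEMMA 3.2. $\mathbb E[X]\le\varepsilon_t$.

PROOF OF LEMMA 3.1. Both sides of (3.1) are continuous in $L^2(\nu)$. By Lemma 2.1(a), we may therefore assume that the four functions are bounded and depend only on a finite set $B$. The cone inequalities then hold at every configuration. Let $V$ be the event that both $\eta^1$ and $\eta^2$ avoid $\mathcal A$ during $[0,t]$, and let

$$F=f_1(\eta_0^1)f_2(\eta_0^2),\qquad G=g_1(\eta_t^1)g_2(\eta_t^2),\qquad\widetilde G=g_2(\eta_t^1)g_1(\eta_t^2).$$

We have to show that $\mathbb E[\mathbf 1_VF\widetilde G]\ge(1-KC\varepsilon_t)\,\mathbb E[\mathbf 1_VFG]$.

Condition on $\Pi$, and let $\theta_Q$ reverse the colour of every path of the cluster $Q$. These maps are commuting involutions which preserve the law of the colouring. They also preserve $V$. Indeed, at a given time $s\in[0,t]$ all the paths in $\Lambda$ belong to one cluster, so $\theta_Q$ either fixes or exchanges the restrictions of $\eta_s^1$ and $\eta_s^2$ to $\Lambda$.

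Let $F_0$ be the value of $F$ when $Q$ is deleted. Put its paths back one at a time, with arbitrary colours. Each path $\gamma$ lowers the value by an amount between $0$ and $Kh^*(\gamma_0)F_0$. Hence both $F$ and $F\circ\theta_Q$ lie in $[(1-K\varphi_Q)_+F_0,\,F_0]$. The same reasoning applies to $G$. Thus, for every colouring,

$$\begin{aligned}|F-F\circ\theta_Q|&\le K\varphi_Q\max(F,F\circ\theta_Q),\\ |G-G\circ\theta_Q|&\le C\psi_Q\max(G,G\circ\theta_Q).\end{aligned}\tag{3.2}$$

It follows that

$$(F-F\circ\theta_Q)(G-G\circ\theta_Q)\le KC\varphi_Q\psi_Q\,\big(FG+(FG)\circ\theta_Q\big),$$

because, when the left side is positive, the two maxima in (3.2) are attained at the same colouring. Multiply by $\mathbf 1_V$, average over the colours and use the invariance under $\theta_Q$. We obtain

$$\mathbb E[\mathbf 1_VF\,(G\circ\theta_Q)\mid\Pi]\ge(1-KC\varphi_Q\psi_Q)_+\,\mathbb E[\mathbf 1_VFG\mid\Pi].\tag{3.3}$$

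Since the flips commute, (3.2) and (3.3) remain true when $G$ is replaced by its composition with finitely many flips. Flip in turn the finitely many clusters containing a path with $\gamma_t\in B$. This changes $G$ into $\widetilde G$. Using $\prod_k(1-x_k)_+\ge1-\sum_kx_k$ for $x_k\ge0$, we get

$$\mathbb E[\mathbf 1_VF\widetilde G]\ge\mathbb E[\mathbf 1_VFG\,(1-KCX)].$$

Finally, $\mathbf 1_VFG$ is a bounded decreasing function of the coloured Poisson process, while $X$ is increasing. By the Harris–FKG inequality and Lemma 3.2, $\mathbb E[\mathbf 1_VFG\,X]\le\varepsilon_t\,\mathbb E[\mathbf 1_VFG]$. $\square$

**4. Hitting times.** Let $\mu$ be as in Proposition 1.3, and write $T_t(\mu)g$ for $\int g\,dT_t(\mu)$. Take $g\in\mathcal D_C$ and $r\ge0$. Apply (3.1) with $(g_1,g_2)=(g,1)$, and with $f_1,f_2$ equal to $f$ and $\bar S_r^*1$ in either order. This shows that each of $T_t(\mu)g$ and $T_{t+r}(\nu)g$ is at least $1-KC\varepsilon_t$ times the other. That is,

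$$|T_t(\mu)g-T_{t+r}(\nu)g|\le KC\varepsilon_t\max\{T_t(\mu)g,\ T_{t+r}(\nu)g\}.\tag{4.1}$$

The choice $\mu=\nu$, $K=1$ is allowed.

4.1. *Proofs of Propositions 1.2 and 1.3.* Let $f_t=dT_t(\mu)/d\nu$. By Lemma 2.1(c), $f_t\in\mathcal D_K^*$.

STEP 1 (*Marginals*). Fix a finite set $B$ and a configuration $\zeta$ on $B$. The function $g=\mathbf 1\{\eta\le\zeta\text{ on }B\}$ belongs to $\mathcal D_C$ with $C=\max_B1/h$, which is finite by irreducibility. By (4.1), $T_t(\nu)g$ is Cauchy as $t\to\infty$, and $T_t(\mu)g$ has the same limit. By inclusion–exclusion, $(f_t)_B$ converges pointwise to a limit which does not depend on $\mu$. Since $(f_t)_B\le e^{\rho|B|}$, the convergence also holds in $L^2(\nu)$. The limits are consistent probability densities, and they define $\mu_\rho$.

STEP 2 (*The case $d\ge4$*). By Lemmas 2.1(b) and A.2,

$$\|f_t-(f_t)_B\|\le\omega_B\|f_t\|,\qquad\text{where }\ \omega_B^2=\rho K^2\sum_{i\notin B}h^*(i)^2\to0\ \text{ as }B\uparrow\mathbb Z^d .$$

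Choose $B_0$ with $\omega_{B_0}\le1/2$. Then $\|f_t\|\le2\|(f_t)_{B_0}\|\le N:=2e^{\rho|B_0|}$ for all $t$. Hence $\|f_t-(f_t)_B\|\le N\omega_B$ uniformly in $t$, and Step 1 shows that $f_t$ is Cauchy in $L^2(\nu)$. Its limit has the marginals of $\mu_\rho$, so it is $u^*=d\mu_\rho/d\nu$. The maximum in (4.1) is at most $N\|g\|$, and letting $r\to\infty$ gives (1.5).

STEP 3 (*The case $d\le3$*). Choose $t_0$ with $KC\varepsilon_{t_0}\le1/2$. For $t\le t_0$, (2.1) gives $T_t(\mu)g\le\|f\|\|g\|/Z(t_0)$. For $t\ge t_0$, two applications of (4.1) give $T_t(\mu)g\le2T_t(\nu)g\le4T_{t_0}(\nu)g$. Since $\|f\|\ge1$, the maximum in (4.1) is at most $4\|f\|\|g\|/Z(t_0)$. For local $g$, Step 1 lets us send $r\to\infty$, and (1.5) follows.

The dual statements follow because $p^*$ satisfies the same assumptions as $p$. $\square$

4.2. *Proof of Proposition 1.1.* Fix $s>0$, and take $\mu=\nu$ and $g=\bar S_s1\in\mathcal D_1$ in (4.1). Then $T_t(\nu)g=Z(t+s)/Z(t)\le1$, so this ratio converges as $t\to\infty$. Its limit is $\lim_nZ(ns)^{1/n}=e^{-\lambda s}$. Now let $r\to\infty$ in (4.1), and multiply by $e^{\lambda(t+s)}Z(t)$. With $Y(t)=e^{\lambda t}Z(t)\le1$, this gives

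$$|Y(t+s)-Y(t)|\le\varepsilon_t\max\{Y(t+s),Y(t)\}\le\varepsilon_t .$$

Thus $Y$ has a limit $c\le1$, and (1.2) follows as $s\to\infty$. If $c$ were $0$, we would get $Y(t)\le\varepsilon_tY(t)$, which is false for large $t$. Finally,

$$\langle u_t^*,u_t\rangle=\frac{\langle\bar S_t^*1,\bar S_t1\rangle}{Z(t)^2}=\frac{Y(2t)}{Y(t)^2}\longrightarrow\frac1c .$$

When $d\ge4$, the left side tends to $\langle u^*,u\rangle$ by Proposition 1.2. $\square$

REMARK 4.1. For $d\ge4$, the functions $u,u^*$ are the principal eigenfunctions used in [3]. Indeed, letting $t\to\infty$ in $\bar S_s^*u_t^*=u_{t+s}^*Z(t+s)/Z(t)$ gives $\bar S_s^*u^*=e^{-\lambda s}u^*$. Conversely, an eigenfunction in $\mathcal D_1^*$ with integral one defines a fixed point of $T_t$, so it equals $u^*$ by Proposition 1.3. The cone $\mathcal D_1^*$ is closed and convex, so this applies to any eigenfunction obtained as a limit of convex combinations of the $u_t^*$.

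**5. Bounding the clusters.** For a path $\gamma$ that visits $\Lambda$, let $J(\gamma)=[a(\gamma),b(\gamma)]$ be the closed convex hull of $\{s\in\mathbb R:\gamma_s\in\Lambda\}$. It is almost surely bounded, by Lemma A.1 for $p$ and $p^*$. For other paths, $J(\gamma)$ is empty.

Under $P_\rho$, jumps into a site $j$ occur at rate $\rho\sum_ip(i,j)=\rho$, and after such a jump the path is a walk with law $P_j$. The time $a(\gamma)$ is the time of a jump into some $j\in\Lambda$. Summing over all such jumps, we get, for $r\in\mathbb R$ and any function $\chi\ge0$,

$$\begin{aligned}2\int\mathbf 1\{r\in J\}\,\chi(|J|)\,dP_\rho&\le2\rho\sum_{j\in\Lambda}\int_{\mathbb R}E_j[\mathbf 1\{s\le r\le s+\sigma\}\chi(\sigma)]\,ds\\&=2\rho\sum_{j\in\Lambda}E_j[\sigma\chi(\sigma)].\end{aligned}\tag{5.1}$$

The left endpoints have finite rate, and by (5.1) a given time lies in finitely many intervals. So only finitely many of the intervals $J(\gamma)$, $\gamma\in\Pi$, meet any bounded set.

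Let $q(x)$ be the probability that these intervals cover a given open interval of length $x$, with $q(x)=1$ for $x\le0$. The next lemma is a renewal estimate of a classical kind for the busy period of an $M/G/\infty$ queue.

LEMMA 5.1. *For every real $x$, $q(x)\le e^{-\beta x}$.*

PROOF. Let $R$ be the largest right endpoint of an interval containing $0$, with $R=0$ if there is none. By (5.1) with $\chi=1$, we have $\mathbb P(R=0)\ge e^{-\kappa(0)}$. By (5.1) with $\chi(y)=e^{\beta y}-1$, we have $\mathbb E[e^{\beta R}-1]\le\kappa(\beta)-\kappa(0)$. Hence (1.1) gives

$$w:=\mathbb E[e^{\beta R};R>0]\le1-e^{-\kappa(0)}+\kappa(\beta)-\kappa(0)<1 .$$

Let $x>0$. If $(0,x)$ is covered, then $R>0$, and $(R,x)$ is covered by the intervals with $a(\gamma)>0$. These intervals are independent of $R$, so

$$q(x)\le\mathbb E[q(x-R);R>0].$$

For any $y>0$, the finite number $m=\sup_{x\le y}e^{\beta x}q(x)$ therefore satisfies $m\le\max(1,wm)$. Thus $m\le1$. $\square$

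PROOF OF LEMMA 3.2. The clusters are determined by the restrictions of the paths to $[0,t]$. Given these restrictions, the pasts and futures of the paths are independent walks. A path $\gamma$ visits $\Lambda$ during $(-\infty,0]$ with conditional probability $h^*(\gamma_0)$, and during $[t,\infty)$ with conditional probability $h(\gamma_t)$. Hence $\mathbb E[X]$ is the mean number of ordered pairs $(\gamma,\gamma')$ in a common cluster such that $a(\gamma)\le0$ and $b(\gamma')\ge t$.

If $\gamma=\gamma'$, then $0\in J(\gamma)$ and $|J(\gamma)|\ge t$. By (5.1), these pairs contribute at most $\kappa(\beta)e^{-\beta t}$.

If $\gamma\ne\gamma'$, both paths visit $\Lambda$ during $[0,t]$, so $0\in J(\gamma)$ and $t\in J(\gamma')$. The intervals of a cluster have a connected union, so the intervals of the other paths cover $(b(\gamma),a(\gamma'))$. Moreover,

$$a(\gamma')-b(\gamma)\ge t-|J(\gamma)|-|J(\gamma')|.$$

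By the Mecke formula, Lemma 5.1 and (5.1), these pairs contribute at most

$$4\iint\mathbf 1\{0\in J(\gamma),\ t\in J(\gamma')\}\,e^{-\beta(t-|J(\gamma)|-|J(\gamma')|)}\,dP_\rho(\gamma)\,dP_\rho(\gamma')\le\kappa(\beta)^2e^{-\beta t}.\qquad\square$$

## APPENDIX

LEMMA A.1. *Let $\Phi(z)=\sum_ip(0,i)e^{z\cdot i}$. Then $\inf\Phi<1$, and $E_j[e^{\beta'\sigma}]<\infty$ for all $j\in\Lambda$ and $\beta'<1-\inf\Phi$.*

PROOF. The first claim holds because $\Phi(0)=1$ and $\nabla\Phi(0)=v\ne0$. For any $z$, we have $E_j[e^{z\cdot\gamma_s}]=e^{z\cdot j}e^{-(1-\Phi(z))s}$, and so $P_j(\gamma_s\in\Lambda)\le c_ze^{-(1-\Phi(z))s}$. A walk which is in $\Lambda$ stays there for a mean time at least one. By the strong Markov property, $P_j(\sigma>s)\le\int_s^\infty P_j(\gamma_r\in\Lambda)\,dr$, and the result follows. $\square$

LEMMA A.2. *Each of the series $\sum_ih(i)^2$ and $\sum_ih^*(i)^2$ converges if and only if $d\ge4$.*

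PROOF. It is enough to treat $h$. Let $\mathsf G(i)=\int_0^\infty P_i(\gamma_s=0)\,ds$. Since

$$\mathsf G(i)\le\mathsf G(0)h(i)\le\sum_{j\in\Lambda}\mathsf G(i-j),$$

we may replace $h$ by $\mathsf G$. Let $\hat p$ be the characteristic function of one step. Insert a factor $e^{-\delta s}$ in the definition of $\mathsf G$, apply Parseval's identity and let $\delta\downarrow0$. Monotone convergence on both sides gives

$$\sum_i\mathsf G(i)^2=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{d\xi}{|1-\hat p(\xi)|^2}.$$

By irreducibility, $1-\hat p$ vanishes only at $0$, and $\operatorname{Re}(1-\hat p(\xi))\asymp|\xi|^2$ near $0$. Also $\operatorname{Im}\hat p(\xi)=v\cdot\xi+O(|\xi|^3)$. Take orthogonal coordinates $\xi=(x,y)\in\mathbb R\times\mathbb R^{d-1}$, with $x$ along $v$. Then $|1-\hat p(\xi)|^2\asymp x^2+|y|^4$ near $0$.

For $d=1$ the integral diverges. For $d\ge2$, integration in $x$ leaves a function of order $|y|^{-2}$. This is integrable near the origin of $\mathbb R^{d-1}$ exactly when $d-1>2$. $\square$

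PROOF OF PROPOSITION 1.4. We first find $c_0>0$ such that

$$P_\nu(\eta_s(0)=L,\ \tau>t)\ge c_0Z(t)\qquad\text{for }0\le s\le t.\tag{A.1}$$

Let $U$ be the set of paths whose interval $J$ meets $[s-1,s+1]$. Let $U'\subset U$ consist of those with $\gamma_s=0$ and $J\subset[s-1,s+1]$. The numbers $P_\rho(U)$ and $P_\rho(U')$ are finite, positive by transience, and independent of $s$. Let $c_0>0$ be the probability that $\Gamma$ has exactly $L$ paths in $U$, all of them in $U'$. Independently of this, the paths outside $U$ avoid $\mathcal A$ during $[0,t]$ with probability at least $Z(t)$. These two events together imply the event in (A.1).

Now add a fixed path $\gamma$ to $\Gamma$. The enlarged system avoids $\mathcal A$ during $[0,t]$ with probability at most $Z(t)$. By (A.1), this probability is at most $(1-c_0)Z(t)$ if $\gamma$ visits $0$ during $[0,t]$. The Mecke formula, applied to the paths with $\gamma_t=i$, gives

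$$\rho-\int\eta(i)\,dT_t(\nu)\ge\rho c_0\,P_i^*(H\le t).\tag{A.2}$$

The functions $(\eta(i)-\rho)/\sqrt\rho$ are orthonormal in $L^2(\nu)$. By Bessel's inequality,

$$\|u_t^*\|^2\ge\rho c_0^2\sum_iP_i^*(H\le t)^2,$$

and the right side tends to infinity by Lemma A.2. By Step 1 of Section 4.1, (A.2) passes to the limit as $\rho-\int\eta(i)\,d\mu_\rho\ge\rho c_0h^*(i)$. Bessel's inequality then rules out a square-integrable density for $\mu_\rho$. $\square$
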